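# An elementary proof of Bourgain's theorem on Lyapounov exponents for the standard map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain [B] proved that a non-constant $C^1$ function, sampled along orbits of the standard map with large parameter, yields Schrödinger operators whose mean Lyapounov exponent is positive at almost every energy. We prove this for every non-constant continuous function, using an identity for finite products of transfer matrices and Brouwer's fixed point theorem. The theories of Kotani and Remling, the ergodic decomposition and Duarte's hyperbolic sets are not needed.

## 1. Definitions

For $X\in SL_2(\mathbb R)$, with the Euclidean operator norm, put
$$\ell(X)=\log\big(\|X\|+\|X\|^{-1}\big).$$
We have $\|X\|\ge1$, and $t+t^{-1}$ is increasing and submultiplicative on $[1,\infty)$. Hence
$$0\le\log\|X\|\le \ell(X)\le\log\|X\|+\log 2,\qquad \ell(XY)\le\ell(X)+\ell(Y).\tag{1.1}$$

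A *transfer matrix* of length $n\ge1$ is a function
$$X(E)=S(E-v_n)\cdots S(E-v_1),\qquad S(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad v_j\in\mathbb R .$$

Let $T$ be a homeomorphism of a compact metric space $\Omega$, and let $\mu$ be an invariant probability measure of full support, not necessarily ergodic. For continuous $\varphi:\Omega\to\mathbb R$, put
$$M_N(E,x)=S\big(E-\varphi(T^Nx)\big)\cdots S\big(E-\varphi(Tx)\big),$$
$$L_N(E)=\frac1N\int\log\|M_N(E,x)\|\,\mu(dx).$$
The functions $L_N$ are continuous, non-negative and uniformly bounded on bounded sets. The sequence $NL_N(E)$ is subadditive, so the *mean Lyapounov exponent* $L(E)=\lim_N L_N(E)$ exists. Write
$$Z=\{E\in\mathbb R: L(E)=0\}.$$

## 2. A sum rule

The idea of averaging $\ell$ by analyticity comes from the Herman–Avila–Bochi formula [H], [AB], where the parameter is a rotation angle. Here the parameter is the energy, as in the sum rules of [KS].

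**Lemma 1.** *Every transfer matrix $X$ of length $n$ satisfies*
$$\lim_{R\to\infty}\int_{-R}^R\big(\ell(X(E))-n\log|E|\big)\,dE=2\pi.\tag{2.1}$$

**Proof.** Write $X=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ and consider the polynomial $D(E)=a+d+i(c-b)$. For real $E$,
$$|D|^2=a^2+b^2+c^2+d^2+2=\big(\|X\|+\|X\|^{-1}\big)^2,$$
so $\ell(X)=\log|D|$.

By induction on $n$, modulo terms of degree at most $n-2$,
$$a\equiv E^n-\Big(\sum v_j\Big)E^{n-1},\qquad c\equiv-b\equiv E^{n-1},\qquad d\equiv0 .$$
Thus $D$ is monic of degree $n$, and its zeros $z_1,\dots,z_n$ have sum $\sum v_j-2i$.

All these zeros lie in the lower half-plane. To see this, let $u_0=-i$, $u_1=1$ and $u_{j+1}=(E-v_j)u_j-u_{j-1}$. Then $D=u_{n+1}+iu_n$, and
$$\operatorname{Im}(u_{j+1}\bar u_j)=\operatorname{Im}(u_j\bar u_{j-1})+|u_j|^2\operatorname{Im}E .$$
If $\operatorname{Im}E\ge0$, this gives $\operatorname{Im}(u_{n+1}\bar u_n)\ge1$, which excludes $u_{n+1}=-iu_n$. Therefore
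$$\sum_j|\operatorname{Im}z_j|=2 .$$

Finally, for $z=\alpha+i\beta$ and $R>|\alpha|$,
$$\int_{-R}^R\log\frac{|E-z|}{|E|}\,dE=\frac12\int_{-R}^R\log\Big(1+\frac{\beta^2}{(E-\alpha)^2}\Big)dE+\int_0^{|\alpha|}\log\frac{R+s}{R-s}\,ds .$$
The right side tends to $\pi|\beta|$ as $R\to\infty$. Summing over the zeros gives (2.1). ∎

Now cut a transfer matrix at $m$ places, so that $X=X_m\cdots X_0$. Apply (2.1) to $X$ and to each piece. The terms in $\log|E|$ cancel, leaving
$$\int_{\mathbb R}\Big(\sum_{j=0}^m\ell(X_j)-\ell(X)\Big)dE=2\pi m .$$
By (1.1) the integrand is non-negative. We may therefore restrict it to any bounded measurable set $A\subset\mathbb R$, and obtain
$$\int_A\ell(X)\,dE\ \ge\ \sum_{j=0}^m\int_A\ell(X_j)\,dE-2\pi m.\tag{2.2}$$
So each cut costs at most $2\pi$, whatever the potential and the lengths of the pieces.

## 3. Lyapounov exponents

**Lemma 2.** *If $T^qp=p$, then $|\operatorname{tr}M_q(E,p)|\le2$ for a.e. $E\in Z$.*

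This is a form of Kotani's support theorem [K], and it also follows from (4.6) of [B]. We deduce it directly from (2.2). Related arguments with barriers and energy averages appear in [SiS], [Su], [LS].

**Proof.** Let $A\subset\mathbb R$ be bounded and measurable. Define continuous functions on $\Omega$ by
$$F_n(x)=\int_A\ell\big(M_n(E,x)\big)\,dE .$$

Fix $x$ and $n$. The matrix $M_{kn}(E,x)$ is the product of the $k$ blocks $M_n(E,T^{jn}x)$, $0\le j<k$. Call a block *good* if $F_n(T^{jn}x)>4\pi$. This condition does not depend on $E$.

Cut the product only at the ends of the good blocks, which takes at most two cuts per good block. Apply (2.2) and discard the other pieces, whose contributions are non-negative. With $t^+=\max(t,0)$, we get
$$F_{kn}(x)\ge\sum_{j=0}^{k-1}\big(F_n(T^{jn}x)-4\pi\big)^+ .$$
Integrate in $x$, divide by $kn$ and let $k\to\infty$. By the invariance of $\mu$, (1.1) and bounded convergence,
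$$\int_AL(E)\,dE\ \ge\ \frac1n\int\big(F_n-4\pi\big)^+d\mu\qquad\text{for every }n\ge1.\tag{3.1}$$

Now take $A=Z\cap[-R,R]$, so that the left side vanishes. Since $F_n$ is continuous and $\mu$ has full support,
$$F_n(x)\le4\pi\qquad\text{for every }n\ge1\text{ and every }x\in\Omega .$$
Let $\rho(E)\ge1$ be the spectral radius of $M_q(E,p)$. As $M_{kq}(E,p)=M_q(E,p)^k$,
$$k\int_A\log\rho(E)\,dE\le F_{kq}(p)\le4\pi\qquad\text{for all }k\ge1 .$$
Hence $\rho=1$ a.e. on $A$, and there the trace lies in $[-2,2]$. Since $R$ is arbitrary, the lemma follows. ∎

## 4. Use of non-commutativity

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\varphi:\mathbb T^2\to\mathbb R$ be continuous and non-constant. For a word $w=(w_1,\dots,w_q)\in\mathbb T^q$, with indices read modulo $q$, put
$$W(E,w)=S\big(E-\varphi(w_q,w_{q-1})\big)\cdots S\big(E-\varphi(w_1,w_0)\big).$$

The next fact is classical. It is used to open spectral gaps in [EFGL], for example.

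**Lemma 3.** *Let $P,Q\in SL_2(\mathbb R)$. If every finite product of $P$'s and $Q$'s has trace in $[-2,2]$, then $PQ=QP$.*

**Proof.** Suppose first that one of the two, say $P$, is parabolic. After a conjugation, $P=\pm\begin{pmatrix}1&h\\0&1\end{pmatrix}$ with $h\ne0$. Since $|\operatorname{tr}(P^nQ)|=|\operatorname{tr}Q+nhQ_{21}|$ is bounded in $n$, we have $Q_{21}=0$. Then $|\operatorname{tr}Q|\le2$ forces the diagonal of $Q$ to be $\pm(1,1)$, so $Q$ commutes with $P$.

Otherwise each of $P,Q$ is conjugate to a rotation, so its inverse is a limit of its positive powers. Hence $\operatorname{tr}(PQP^{-1}Q^{-1})\le2$. Conjugate so that $P=\cos\theta\,I+\sin\theta\,J$, where $J=S(0)$. Using $JQ^{-1}=Q^{t}J$, we find
$$\operatorname{tr}(PQP^{-1}Q^{-1})=2\cos^2\theta+\sin^2\theta\,\operatorname{tr}(QQ^t)=2+\sin^2\theta\,\big(\|Q\|-\|Q\|^{-1}\big)^2 .$$
So either $P=\pm I$ or $Q$ is also a rotation. In both cases $P$ and $Q$ commute. ∎

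**Lemma 4.** *For every $E\in\mathbb R$ there is a word $w$ with $|\operatorname{tr}W(E,w)|>2$.*

**Proof.** Suppose this fails at $E$, and put $\psi=E-\varphi$. For $\xi,\eta\in\mathbb T$ let
$$r=\psi(\xi,\xi),\qquad s=\psi(\xi,\eta),\qquad t=\psi(\eta,\xi).$$
The words $(\xi)$ and $(\eta,\xi)$ have matrices $P=S(r)$ and $Q=S(s)S(t)$. Both words end in $\xi$, so every product of $P$'s and $Q$'s equals $W(E,w)$ for some concatenation $w$ of them. By Lemma 3,
$$0=PQ-QP=\begin{pmatrix}s-t&s(t-r)\\ t(s-r)&t-s\end{pmatrix}.$$
Thus $s=t$ and $t\in\{0,r\}$, for all $\xi$ and $\eta$.

For fixed $\xi$, the continuous function $\eta\mapsto\psi(\eta,\xi)$ therefore takes at most two values on the circle, so it is constant. Hence $\psi$ does not depend on its first variable. Since $s=t$, the function $\psi$ is symmetric, so it is constant. This contradicts the assumption on $\varphi$. ∎

## 5. Application to the standard map

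Take $\Omega=\mathbb T^2$ with Lebesgue measure $\mu$, let $\varphi$ be as in §4, and let $T$ be the area-preserving map
$$T_\lambda(x,y)=(-y+2x+\lambda\sin2\pi x,\ x).$$
Suppose that a word $w\in\mathbb T^q$ satisfies
$$w_{j+1}+w_{j-1}-2w_j\equiv\lambda\sin2\pi w_j\pmod 1\qquad(j\in\mathbb Z/q\mathbb Z).\tag{5.1}$$
Then the point $p=(w_0,w_{-1})$ has orbit $T_\lambda^jp=(w_j,w_{j-1})$, so
$$T_\lambda^qp=p,\qquad M_q(E,p)=W(E,w).\tag{5.2}$$

The following is a simple version of the anti-integrable limit of Aubry and Abramovici [AA].

**Lemma 5.** *Let $U\subset\mathbb T^q$ be open and non-empty. For all sufficiently large $\lambda$, the set $U$ contains a solution of (5.1).*

**Proof.** Choose non-degenerate closed intervals $B_j\subset(0,1)$ such that $B=B_1\times\dots\times B_q\subset U$ and $\sin2\pi t$ is strictly monotone on each $B_j$.

For large $\lambda$, the image of each $B_j$ under $t\mapsto\lambda\sin2\pi t$ has length at least $5$. It therefore contains $[k_j-2,k_j+2]$ for some integer $k_j$. Let $g_j:[k_j-2,k_j+2]\to B_j$ be the inverse branch. Since $|w_{j+1}+w_{j-1}-2w_j|\le2$ on $B$, the formula
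$$w\mapsto\big(g_j(k_j+w_{j+1}+w_{j-1}-2w_j)\big)_{1\le j\le q}$$
defines a continuous map of $B$ into itself. By Brouwer's theorem it has a fixed point, and a fixed point solves (5.1). ∎

Let $K=\{E:|E-\varphi(0,0)|\le2\}$. By Lemma 4, continuity and compactness, there are open intervals $I_1,\dots,I_m$ covering $K$ and non-empty open sets $U_i\subset\mathbb T^{q_i}$ such that
$$|\operatorname{tr}W(E,w)|>2\qquad\text{for }(E,w)\in I_i\times U_i .$$
These sets depend only on $\varphi$. Choose $\lambda_0$ so that Lemma 5 applies to each of $U_1,\dots,U_m$ when $\lambda>\lambda_0$.

For such $\lambda$, (5.2) gives points $p_i=T_\lambda^{q_i}p_i$ with $|\operatorname{tr}M_{q_i}(E,p_i)|>2$ for all $E\in I_i$. By Lemma 2, each set $Z\cap I_i$ has measure zero.

The fixed point $p=(0,0)$ has $\operatorname{tr}M_1(E,p)=E-\varphi(0,0)$. So $Z\setminus K$ has measure zero as well, again by Lemma 2. Thus $Z$ is a null set, which establishes the theorem of [B] in the following form.

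**Proposition.** *Let $\varphi:\mathbb T^2\to\mathbb R$ be continuous and non-constant. There is $\lambda_0=\lambda_0(\varphi)$ such that, for every $\lambda>\lambda_0$, the Schrödinger operators with potentials $\varphi(T_\lambda^nx)$ have mean Lyapounov exponent $L(E)>0$ for Lebesgue-a.e. $E\in\mathbb R$.*

**Remarks.**

(i) The threshold $\lambda_0$ depends on $\varphi$ in [B] too, and there $\varphi$ is assumed to be $C^1$.

(ii) The plan of passing from $\mu$-typical orbits to all orbits, and then testing on special ones, is Bourgain's.

- For the first step, [B] uses the ergodic decomposition, Kotani theory, recurrence and Remling's theorems on reflectionless potentials [R]. Lemmas 1 and 2 replace all of these.
- For the second step, [B] uses Duarte's hyperbolic set [D] and Kotani's theorem on non-deterministic potentials. Lemmas 3–5 replace both by finitely many periodic orbits, whose dynamical stability plays no role.

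One could vary the proof in [B] by quoting the support theorem [K], or the results of [ADZ] for Hölder potentials over subshifts, which also exploit periodic spectra. Such variants still rest on Kotani theory and a hyperbolic set. The ingredient I believe to be new is the cutting inequality (2.2), with its consequence (3.1).

(iii) For the cosine potential that comes from the derivative of $T_\lambda$, Shamis and Spencer [ShS] obtain a lower bound of order $\log\lambda$ outside a small set of energies. The recent preprint [O] treats the single energy that corresponds to the metric entropy. Neither result contains the Proposition.
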